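\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bz}{{\bf z}}
\newcommand{\be}{{\bf e}}
\newcommand{\bff}{{\bf f}}
\newcommand{\bph}{{\boldsymbol\varphi}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Collision threshold in a power-law fluid]{The collision threshold for a rigid ball\\ approaching the boundary in a power-law fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ball moving towards a no-slip wall in a Newtonian fluid never reaches it. In this paper we determine how this conclusion depends on the rheology. We consider the axisymmetric motion of a rigid ball in a three-dimensional incompressible Carreau fluid with growth exponent $p$, keeping the inertia of both the fluid and the ball. Collisions were known to be impossible for $p=2$ and for $p\ge4$. We prove that they are impossible for every $p\geq2$, for all Leray--Hopf solutions and without any smallness or regularity assumption. For $9/5<p<2$ we prove that a ball of any mass, thrown from a sufficiently small distance, hits the wall with nonzero speed. The Newtonian exponent is therefore the exact threshold. For the pure power law with $7/5<p<2$, gravity alone produces contact in finite time. The proofs rest on divergence free auxiliary functions in the neck region and on a nonlinear decomposition which isolates the velocity of the ball as a free constant.
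\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Whether a particle suspended in a viscous liquid can touch the container is a basic question in the theory of fluid-particle interaction. In Stokes flow the drag on a ball at distance $h$ from a wall is of order $|h'|/h$, see Brenner \cite{Brenner}, and so contact takes an infinite time. For the Navier--Stokes equations this no-collision paradox was established by Hesla \cite{Hesla} and Hillairet \cite{Hil} in dimension two, and by Hillairet and Takahashi \cite{HT} in dimension three. Collisions reappear if the particle is rough \cite{GH} or if the fluid slips on the boundaries \cite{GHW}. The no-collision proofs rely on the linearity of the viscous stress, which makes the drag an exact time derivative up to an integrable error.

Much less is known when the stress grows like the power $p-1$ of the rate of strain. Starovoitov \cite{Star} bounded the speed of approach by the $W^{1,p}$ norm of the velocity. For smooth bodies in dimension three his estimate excludes collisions when $p\ge4$, and this is the range in which Feireisl, Hillairet and Ne\v casov\'a \cite{FHN} constructed global solutions. As statements about vector fields, such estimates cannot be improved; compare \cite{FT}. In the opposite direction, Ne\v casov\'a and Oschmann \cite{NO}, following \cite{GH,JNOR}, obtained collisions in compressible non-Newtonian fluids by means of a test function which stays bounded in $W^{1,p}$ as the gap closes. For a ball such a function exists only if $p<4/3$. We refer to \cite{Osch} for a survey. Formal lubrication theory does predict the drag in a power-law fluid \cite{Rodin}. To our knowledge, however, the collision problem for a ball had not been decided for any $p\in[4/3,4)$ other than $p=2$.

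Our approach comes from the study of stress concentration in stationary problems. Li, Xu and Zhang \cite{LXZ}, building on the energy iteration of Bao, Li and Li \cite{BLL}, analyzed the Stokes flow around a rigid particle close to the boundary. They split the solution into the flows generated by the rigid motions and a flow with the particle at rest. They capture the singular parts by divergence free auxiliary functions, control the remainders by local energy estimates in the neck, and then solve the balance of forces for the velocity of the particle. We carry this scheme over to the nonlinear evolution problem and show that the collision threshold is $p=2$.

\subsection{Problem Formulation}\label{subform}

Write $x=(x',x_3)\in\mathbb R^3$. Let $D$ be a bounded smooth convex domain, invariant under the group $O(2)$ of orthogonal maps fixing $\be_3$, such that for some $L>2$,
$$\{|x'|<2,\ 0<x_3<L\}\subset D\subset\{0<x_3<L\}.$$
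For $0<h<L-2$, let $B_h$ be the unit ball centered at $(1+h)\be_3$, and let $\Omega_h:=D\setminus\overline B_h$. The fluid has density one and viscous stress $S(e(\bu))$, where $e(\bu)=\frac12(\nabla\bu+(\nabla\bu)^{\mathrm T})$ and
$$S(A)=2\mu(\kappa+|A|^2)^{\frac{p-2}2}A,\qquad\mu>0,\quad\kappa\ge0 .$$
This is the Carreau law if $\kappa>0$ and the pure power law if $\kappa=0$. A ball of mass $m>0$ moving along the axis under gravity $g\in\mathbb R$ is described by
\begin{equation}\label{sys}
\begin{cases}
\partial_t\bu+\bu\cdot\nabla\bu=\nabla\cdot S(e(\bu))-\nabla\Pi-g\be_3,\quad\nabla\cdot\bu=0&\text{in }\Omega_{h(t)},\\
\bu=h'\be_3\ \text{ in }\overline B_{h(t)},\qquad\bu=0\ \text{ on }\partial D,\\
mh''=\be_3\cdot\int_{\partial B_{h(t)}}\big(S(e(\bu))-\Pi\,\mathbb I\big)\nu-mg,
\end{cases}
\end{equation}
where $\nu$ is the outer normal of the ball.

Let $H_h$ be the space of divergence free fields $\bu\in L^2(D)$ with zero normal trace, which satisfy $\bu(Qx)=Q\bu(x)$ for all $Q\in O(2)$ and are equal in $B_h$ to a constant vector, denoted by $[\bu]\be_3$. Set
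$$V_h:=H_h\cap W^{1,p}_0(D),\qquad V_h^0:=\{\bu\in V_h:[\bu]=0\},$$
$$\la\bu,\bph\ra:=\int_D\bu\cdot\bph+m_0[\bu][\bph],\qquad m_0:=m-|B_h| .$$
On $H_h$ this is an inner product equivalent to that of $L^2(D)$, uniformly in $h$.

A \emph{Leray--Hopf solution} of \eqref{sys} on $[0,T)$ consists of $h\in C^1([0,T);(0,L-2))$ and a weakly continuous $\bu:[0,T)\to L^2(D)$, locally of class $L^pW^{1,p}_0$, with $\bu(t)\in H_{h(t)}$, $[\bu]=h'$, and the following two properties. First, for every Lipschitz field $\bph$ with $\bph(t)\in V_{h(t)}$, and all $s<t$,
\begin{equation}\label{weak}
\la\bu,\bph\ra\Big|_s^t=\int_s^t\Big(\la\bu,\partial_t\bph\ra+\int_D\big(\bu\otimes\bu-S(e(\bu))\big):\nabla\bph-m_0g[\bph]\Big).
\end{equation}
Second, the energy $\mathcal E:=\frac12\la\bu,\bu\ra+m_0gh$ satisfies
\begin{equation}\label{energy}
\mathcal E(t)+\int_s^t\!\!\int_DS(e(\bu)):e(\bu)\le\mathcal E(s)\quad\text{for $s=0$ and a.e. $s$, and all }t>s .
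\end{equation}
By \eqref{energy}, $\|\bu\|_{L^2}$ and $h'$ are bounded. We say that a \emph{collision} occurs at $T<\infty$ if $h(t)$ tends to $0$ or to $L-2$ as $t\to T$. The solution is \emph{maximal} if $T=\infty$ or a collision occurs at $T$. Such solutions exist, by a standard construction which we include in Section \ref{secex}.

\begin{prop}\label{propex}
Let $p>6/5$. For every $h(0)\in(0,L-2)$ and $\bu(0)\in H_{h(0)}$ there is a maximal Leray--Hopf solution.
\end{prop}

\subsection{The Main Obstacles and a Nonlinear Decomposition}

In \cite{LXZ} the normal velocity of the particle is small because it is multiplied, in the balance of forces, by a very large coefficient. Here the corresponding coefficient is $h^{-\beta}$, where
\begin{equation}\label{beta}
\beta:=\frac{3p}2-2 ,
\end{equation}
and the formal balance is
\begin{equation}\label{formal}
h''+h^{-\beta}|h'|^{p-2}h'=F(t).
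\end{equation}
For bounded $F$, this equation allows contact precisely when $p<2$. Three obstacles stand between \eqref{formal} and a proof.

The first is that solutions cannot be superposed. For $\bz\in V_h$ we therefore define $\bz_0\in V_h^0$ as the unique solution of
\begin{equation}\label{decomp}
\int_DS(e(\bz_0)):e(\bph)=\int_DS(e(\bz)):e(\bph)\quad\text{for all }\bph\in V_h^0 .
\end{equation}
Thus $\bz_0$ is driven by the same forces as $\bz$, with the ball held at rest. The splitting $\bz=(\bz-\bz_0)+\bz_0$ replaces the linear decomposition of \cite{LXZ}. By monotonicity, the first part produces a drag at least as large as that in \eqref{formal}, up to a constant factor. The second part is small in the neck.

The second is that \eqref{weak} controls $F$ only as the derivative of a bounded function. This suffices when $p=2$. When $p>2$, a rapidly oscillating force with zero mean can drive a net motion in \eqref{formal}, so we need to bound $F$ as a function. We do this for an auxiliary evolution problem in a frozen domain. The test function is the potential flow corrected by a thin boundary layer, in the manner of Kato \cite{Kato}.

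The third is that a Leray--Hopf solution may have singular times, and its energy inequality cannot be localized to the neck. We compare it with the frozen problem by relative energy, on time intervals selected according to the dissipation. This step is inspired by Leray's epochs of regularity \cite{Leray} and by the estimates of Foias, Guillop\'e and Temam \cite{FGT}.

\subsection{Main Result for the Shear-Thickening Case}

\begin{theorem}\label{thm1}(No collision)
Assume that $D$ is as in Subsection \ref{subform}, $\kappa>0$ and $p\ge2$. Then no Leray--Hopf solution of \eqref{sys} has a collision. In particular, every maximal solution is global, and
$$\inf_{0\le t\le T}\operatorname{dist}(B_{h(t)},\partial D)>0\quad\text{for every }T<\infty .$$
\end{theorem}

The new range is $2<p<4$. It includes the Smagorinsky exponent $p=3$, as well as exponents close to $2$, for which global regularity is not known even in a fixed domain.

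\subsection{Main Results for the Shear-Thinning Case}

The condition $p\ge2$ in Theorem \ref{thm1} cannot be relaxed.

\begin{theorem}\label{thm2}(Impact)
Assume that $D$ is as in Subsection \ref{subform}, $\kappa\ge0$ and $9/5<p<2$. There is $c>0$, depending only on $D$ and $m$, with the following property. For all $K,U>0$ there is $h_*>0$ such that every maximal solution with
$$\|\bu(0)\|_{L^2(D)}\le K,\qquad h'(0)\le-U,\qquad h(0)\le h_*$$
satisfies $h'\le-cU$ on $[0,T)$, and hence collides with the bottom at a time $T\le h(0)/(cU)$.
\end{theorem}

Such data exist for arbitrarily small $h(0)$ once $K/U$ exceeds a fixed constant, by Lemma \ref{lempot} below. For the pure power law no initial velocity is needed.

\begin{theorem}\label{thm3}(Contact under gravity)
Assume that $D$ is as in Subsection \ref{subform}, $\kappa=0$, $7/5<p<2$ and $m_0g>0$. Then every maximal solution with $\mathcal E(0)<m_0g(L-2)$ collides with the bottom in finite time. In particular, this holds whenever the system starts from rest.
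\end{theorem}

\begin{remark}
For Carreau fluids with $p>9/5$, Theorems \ref{thm1} and \ref{thm2} show that a collision is possible if and only if $p<2$. The lower bounds $9/5$ and $7/5$ come from the convective term, and we prove nothing about collisions for smaller exponents. We also do not treat motions without symmetry, or the degenerate law $\kappa=0$ with $p>2$.
\end{remark}

The paper is arranged as follows. Section \ref{secpre} collects inequalities in the neck region. The auxiliary functions are constructed in Section \ref{secaux}. In Section \ref{secfree} we study the frozen problem and estimate its free constant. Theorem \ref{thm1} is proved in Section \ref{secthick}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{secthin}. Section \ref{secex} contains the proof of Proposition \ref{propex}.

\section{Preliminaries}\label{secpre}

We fix $h_1<L-2$ and consider $0<h\le h_1$. The notation $X\lesssim Y$ means $X\le CY$ with $C$ independent of $h$, and $X\sim Y$ means that both $X\lesssim Y$ and $Y\lesssim X$ hold. We write $\|\cdot\|_q$ for the norm of $L^q(D)$, and $q'$ for the conjugate exponent. Space integrals without an indicated domain are over $\Omega_h$. Define
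$$d(x'):=h+1-\sqrt{1-|x'|^2},\qquad G:=\{|x'|<1/2,\ 0<x_3<d(x')\},\qquad\delta(x):=h+|x|^2 .$$
Then $\delta\sim d$ in the neck $G$, and $\delta\sim1$ in $\Omega_h\setminus G$. Polar coordinates give
\begin{equation}\label{intdelta}
\int\delta^{-s}+\int_{\partial\Omega_h}\delta^{1-s}\lesssim
\begin{cases}1,&s<2,\\1+|\ln h|,&s=2,\\h^{2-s},&s>2.\end{cases}
\end{equation}

For $p\ge2$ and $\kappa>0$ we use the standard inequalities
\begin{equation}\label{mono}
\begin{split}
(S(A+B)-S(A)):B&\gtrsim(1+|A|+|B|)^{p-2}|B|^2,\\
|S(A+B)-S(A)|&\lesssim(1+|A|+|B|)^{p-2}|B| .
\end{split}
\end{equation}
For $p\le2$ we have $|S(A)|\lesssim|A|^{p-1}$ and $|A|^p\lesssim S(A):A+\kappa^{p/2}$. Korn's inequality in $W_0^{1,q}(D)$ will be used without comment.

\begin{lemma}
Let $\bu$ vanish on $\partial D$ and be constant in $B_h$, and let $1<q<\infty$. Then
\begin{align}
\int\delta^{-j}|\bu/\delta|^q&\lesssim\int\delta^{-j}|\nabla\bu|^q,\qquad j=0,1,\label{hardy}\\
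\int\delta^{-1}|\nabla\bu|^q&\lesssim\int_{G\cap\{|x'|<1/4\}}d^{-1}|e(\bu)|^q+\|\nabla\bu\|_q^q,\label{korn}\\
\int\delta^{-1}|\bu|^4&\lesssim\|\nabla\bu\|_2^4,\label{L4}\\
\int\delta^{3-5p/2}|\bu|^2&\lesssim\|\bu\|_2^{2-p}\|\nabla\bu\|_p^p\qquad\text{if }6/5<p\le2 .\label{L2}
\end{align}
Moreover,
\begin{equation}\label{kin}
h^{-\beta}|[\bu]|^p\lesssim\|\nabla\bu\|_p^p\qquad\text{for }\bu\in V_h .
\end{equation}
\end{lemma}

\begin{proof}
Away from the neck the first four estimates follow from the Poincar\'e and Sobolev inequalities in $D$. Cover $G\cap\{|x'|<1/8\}$, with bounded overlap, by cells $\mathcal C=\{|x'-y'|<cd(y'),\ 0<x_3<d(x')\}$ with $c$ small. After rescaling by $d=d(y')$ the cells are uniformly Lipschitz, and $\bu$ vanishes on their bottom faces. Hence
$$\|\bu\|_{L^q(\mathcal C)}\lesssim d\|\nabla\bu\|_{L^q(\mathcal C)}\lesssim d\|e(\bu)\|_{L^q(\mathcal C)},$$
$$\|\bu\|^4_{L^4(\mathcal C)}\lesssim d\|\nabla\bu\|^4_{L^2(\mathcal C)},\qquad\|\bu\|^2_{L^2(\mathcal C)}\lesssim d^{5-6/p}\|\nabla\bu\|^2_{L^p(\mathcal C)} .$$
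Summation gives \eqref{hardy}--\eqref{L4}. For $p\le2$ it also gives $\int\delta^{6/p-5}|\bu|^2\lesssim\|\nabla\bu\|_p^2$, and \eqref{L2} follows by H\"older's inequality.

Estimate \eqref{kin} is due to Starovoitov \cite{Star}. The flux of $\bu$ through $G\cap\{|x'|=r\}$ equals $-\pi r^2[\bu]$. Integrating over $0<r<c\sqrt h$, we find
$$h^{3/2}|[\bu]|\lesssim\int_{G\cap\{|x'|<c\sqrt h\}}|\bu|\lesssim h^{1+2/p'}\|\nabla\bu\|_p ,$$
which is \eqref{kin}.
\end{proof}

\section{Construction and Estimates of the Auxiliary Functions}\label{secaux}

For a scalar function $\phi=\phi(|x'|,x_3)$, define the divergence free field
\begin{equation}\label{defv}
\bv[\phi]:=\frac12\operatorname{curl}\big(\phi\,(-x_2,x_1,0)\big)=\Big(-\frac{x'}2\partial_3\phi,\ \phi+\frac{x'}2\cdot\nabla_{x'}\phi\Big).
\end{equation}
If $\phi$ is Lipschitz, $\phi=1$ in $B_h$ and $\phi=0$ on $\partial D$, then $\bv[\phi]\in H_h$ and $[\bv[\phi]]=1$. If in addition $\phi\in C^{1,1}(\overline D)$ and $\nabla\phi=0$ on $\partial D$, then $\bv[\phi]\in V_h$. We fix a smooth function $0\le\zeta\le1$ with $\zeta=1$ on $[0,1/2]$ and $\zeta=0$ on $[1,\infty)$.

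\subsection{The potential flow and its boundary layer}

\begin{lemma}\label{lempot}
There is $\bv^*\in H_h$ with $[\bv^*]=1$ such that
\begin{equation}\label{orth}
\la\bu,\bv^*\ra=M(h)[\bu]\quad\text{for all }\bu\in H_h,\qquad M(h):=\la\bv^*,\bv^*\ra\in[m,C].
\end{equation}
For $0<\eta\le1$ there is a smooth $\bv^\eta\in V_h$ with $[\bv^\eta]=1$, which equals $\bv^*$ outside a layer $\Sigma_\eta$ of thickness $\sim\min\{\eta,\delta\}$ along $\partial\Omega_h$, and satisfies in $\Omega_h$
\begin{equation}\label{veta}
|\bv^*|+|\bv^\eta|\lesssim\delta^{-1/2},\qquad|\nabla\bv^\eta|\lesssim\delta^{-3/2}+\eta^{-1}\delta^{-1/2}{\bf 1}_{\Sigma_\eta}.
\end{equation}
\end{lemma}

\begin{proof}
With $r=|x'|$, the field $\bv[\phi]$ is curl free when $\phi_{rr}+3\phi_r/r+\phi_{33}=0$, that is, when $\phi$ is harmonic as a function on $\mathbb R^4\times\mathbb R$. Let $\phi^*$ be the harmonic function in the five-dimensional domain with the same meridian section as $\Omega_h$, equal to $1$ on the ball and $0$ on the outer boundary. Then $0\le\phi^*\le1$, and Schauder estimates at scale $\delta$ give $|\nabla^j\phi^*|\lesssim\delta^{-j}$. Put $\bv^*:=\bv[\phi^*]$. Since $\Omega_h$ is simply connected, $\bv^*$ is a gradient there. It is therefore orthogonal to $\bu-[\bu]\bv^*$, which proves the identity in \eqref{orth}.

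Let $\rho_0$ and $\rho_1$ be the distances to $\partial D$ and to $B_h$, so that $\rho_0+\rho_1\gtrsim\delta$ in $\Omega_h$. With $\lambda:=c\eta\delta/(\eta+\delta)$ and $c$ small, set
$$\phi^\eta:=\phi^*-\zeta(\rho_0/\lambda)\phi^*+\zeta(\rho_1/\lambda)(1-\phi^*),\qquad\bv^\eta:=\bv[\phi^\eta],$$
and $\Sigma_\eta:=\Omega_h\cap\{\min(\rho_0,\rho_1)<\lambda\}$. The two cut-off functions have disjoint supports, on which $\phi^*$ and $1-\phi^*$, respectively, are $O(\lambda/\delta)$. Their derivatives of order $j\le2$ are $O(\lambda^{-j})$. Hence
$$|\nabla\phi^\eta|\lesssim\delta^{-1},\qquad|\nabla^2\phi^\eta|\lesssim\delta^{-2}+(\eta\delta)^{-1}{\bf 1}_{\Sigma_\eta}.$$
As $|x'|\le\delta^{1/2}$, \eqref{veta} follows from \eqref{defv}. The upper bound on $M$ follows from \eqref{veta} and \eqref{intdelta}.
\end{proof}

\subsection{The Keller-type auxiliary function}

The next field is the axisymmetric counterpart of the auxiliary function for the normal translation in \cite{LXZ}. Its profile is the classical one of lubrication theory, also used in \cite{Hil,HT}.

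\begin{lemma}\label{lemkel}
(i) There are $\bar\bv_h\in V_h$ with $[\bar\bv_h]=1$, locally Lipschitz in $(h,x)$, and pressures $\bar\Pi_h$, such that in $\Omega_h$
\begin{gather}
|\bar\bv_h|\lesssim\delta^{-1/2},\qquad|\nabla\bar\bv_h|+|\partial_h\bar\bv_h|\lesssim\delta^{-3/2},\label{vbar}\\
\bff_h:=\Delta\bar\bv_h-\nabla\bar\Pi_h=O(\delta^{-3/2}).\label{fbar}
\end{gather}

(ii) For each $\varepsilon>0$ there is such a family $\bar\bv_h$, defined for small $h$, which satisfies \eqref{vbar} with constants depending on $\varepsilon$, and $\|\bar\bv_h-\bv^*\|_2\le\varepsilon$.
\end{lemma}

\begin{proof}
Let $k:=x_3/d-1/2$. For $0<\varrho\le1/2$, let $\chi:=\zeta(|x'|/\varrho)$ in $G$ and $\chi:=0$ in $\Omega_h\setminus G$. We take $\bar\bv_h:=\bv[\phi]$, where $\phi=1$ in $B_h$ and
$$\phi=\chi\Big(\frac12+\frac32k-2k^3\Big)+(1-\chi)\phi_{\rm out}\quad\text{in }\Omega_h .$$

For (i), choose $\varrho=1/2$ and $\phi_{\rm out}=\zeta(\rho_1/c)$ with $c$ small. Where $\chi=1$, the horizontal part of $\bar\bv_h$ is
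$$\bar\bv_h'=\frac{3x'}d\Big(k^2-\frac14\Big)=O(d^{-1/2}),$$
and the vertical part is $\bar v_3=O(1)$. Each horizontal derivative multiplies these bounds by $d^{-1/2}$, and each derivative in $x_3$ or $h$ multiplies them by $d^{-1}$. This gives \eqref{vbar}. Set
$$\bar\Pi_h:=\chi\Big(\partial_3\bar v_3-6\int_{|x'|}^{1/2}\frac{r\,dr}{d(r)^3}\Big).$$
Where $\chi=1$ we have $\partial_{33}\bar\bv_h'=6x'/d^3$, and so $\bff_h=(\Delta_{x'}\bar\bv_h'-\nabla_{x'}\partial_3\bar v_3,\ \Delta_{x'}\bar v_3)$. Elsewhere $\bff_h$ is bounded. Thus \eqref{fbar} holds.

For (ii), fix small $\eta$ and $\varrho$. By the definition of $\liminf_{h\to0}M(h)$, we can choose $h_2\ll\min\{\eta,\varrho^2\}$ such that $M(h_2)\le M(h)+\varrho$ for all $h\le h_2$. Let $\phi_{\rm out}$ be the function $\phi^\eta$ constructed for $h_2$. It equals $1$ within a distance $\lambda/2$ of $B_{h_2}$, so $\phi$ is admissible for every $h\le h_2$, and \eqref{vbar} holds as before.

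The field $\bar\bv_h$ differs from $\bv[\phi_{\rm out}]$ only in the part $|x'|<\varrho$ of the neck of $\Omega_{h_2}$, where both fields have $L^2$ norm $O(\varrho)$, uniformly in $\eta$. Also, for every gap,
$$\|\bv^\eta-\bv^*\|_2^2\lesssim\int_{\partial\Omega_h}\frac{\min\{\eta,\delta\}}{\delta}\lesssim\eta^{1/2}.$$
Hence $\la\bar\bv_h,\bar\bv_h\ra\le M(h_2)+C(\varrho+\eta^{1/4})$. By \eqref{orth},
$$\la\bar\bv_h-\bv^*,\bar\bv_h-\bv^*\ra=\la\bar\bv_h,\bar\bv_h\ra-M(h)\lesssim\varrho+\eta^{1/4},$$
which is as small as we wish.
\end{proof}

\subsection{Change of the gap}

Fix $h_0$, and let $\delta$ and $\phi^1$ (that is, $\phi^\eta$ with $\eta=1$) correspond to $h_0$. For $|h-h_0|\le ch_0$, the map $X(x):=x+(h-h_0)\phi^1(x)\be_3$ is a diffeomorphism of $D$. It is the identity near $\partial D$ and a translation near $B_{h_0}$. The Piola transform
$$(\Phi_h\bz)\circ X:=(\det\nabla X)^{-1}(\nabla X)\bz$$
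maps $H_{h_0}$ onto $H_h$ and $V_{h_0}$ onto $V_h$, and it preserves $[\,\cdot\,]$. Put
$$\omega:=|h-h_0|/\delta,\qquad|\bz|_\delta:=|\nabla\bz|+|\bz|/\delta .$$
Since $|\nabla^j\phi^1|\lesssim\delta^{-j}$ for $j\le2$, we have in $\Omega_{h_0}$
\begin{equation}\label{piola}
\begin{gathered}
|\det\nabla X-1|\lesssim\omega,\qquad|(\Phi_h\bz)\circ X-\bz|\lesssim\omega|\bz|,\\
|(\nabla\Phi_h\bz)\circ X-\nabla\bz|\lesssim\omega|\bz|_\delta,\qquad|(\partial_h\Phi_h\bz)\circ X|\lesssim|\bz|_\delta .
\end{gathered}
\end{equation}
The left-hand sides vanish in $B_{h_0}$. By \eqref{hardy}, $\Phi_h$ and its inverse are uniformly bounded in $L^2$ and in $W_0^{1,q}$.

\section{Estimates of the Free Constant in a Frozen Domain}\label{secfree}

In this section and in Subsections \ref{subreg}--\ref{subpf}, we assume $\kappa>0$, $p>2$ and $h\le\min\{h_1,1/2\}$. Constants may depend on an upper bound for the $L^2$ norm of the velocity. Set
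$$\sigma:=\frac{p-2}2=\beta-(p-1),\qquad a:=1+\frac2{p(p-1)},\qquad\gamma:=1-\frac1a\in(0,1).$$
With a short time length $\ell$ we associate
\begin{equation}\label{scales}
\Lambda:=\ell^{-1/a},\qquad\xi:=\ell\Lambda=\ell^\gamma,\qquad\eta:=\Lambda^{-1/(p-1)} .
\end{equation}
These will be the size of the dissipation rate, the size of its time integral, and the thickness of the boundary layer. The exponent $a$ is chosen so that
\begin{equation}\label{expo}
\frac{1+a}2+\frac1p=p',\qquad\max\Big\{\frac2{2p-3},\ \frac8p-2,\ \frac3p\Big\}<a<p'<2 .
\end{equation}
Indeed, the three lower bounds are equivalent to the positivity of $(p-2)(2p^2-3p+3)$, $(p-2)(3p-5)$ and $p^2-4p+5$. Note also that $\eta\le\xi$ and $4/p\le p'$.

Finally, put $\vartheta:=h^{-\sigma/p}$. Since $\int_{\Sigma_\eta}\delta^{-s}\lesssim\eta\int_{\partial\Omega_h}\delta^{-s}$, it follows from \eqref{intdelta} and \eqref{veta} that
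\begin{equation}\label{layer}
\|\bv^\eta-\bv^*\|_2\lesssim\vartheta\eta^{1/2},\qquad\|\eta^{-1}\delta^{-1/2}{\bf 1}_{\Sigma_\eta}\|_p\lesssim\vartheta\eta^{-1/p'}=\vartheta\Lambda^{1/p}.
\end{equation}

\subsection{Local energy in the neck}

We first show that a flow with the ball at rest carries little energy in the neck. This is a weighted, nonlinear version of the Caccioppoli-type estimate used in \cite{BLL,LXZ}.

\begin{lemma}\label{lemneck}
Suppose that $\bz_0\in V_h^0$ satisfies
$$\int S(e(\bz_0)):e(\bph)=\int(\bff\cdot\bph+F:\nabla\bph)\quad\text{for all }\bph\in V^0_h .$$
Let $I_j:=\int\delta^{-j}(|\nabla\bz_0|^2+|\nabla\bz_0|^p)$. Then
$$I_1\lesssim I_0+\|\bff\|_2\|\nabla\bz_0\|_2+\int\delta^{-1}|F|^2 .$$
\end{lemma}

\begin{proof}
Let $\psi(x'):=\zeta(2|x'|)/d(x')$, and define
$$\bph:=\psi\bz_0-\Big(\nabla\psi\cdot\int_0^{x_3}\bz_0'(x',s)\,ds\Big)\be_3\ \text{ in }G,\qquad\bph:=0\ \text{ elsewhere},$$
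where $\bz_0'$ is the horizontal part of $\bz_0$. This field is divergence free. The flux of $\bz_0$ through $G\cap\{|x'|=r\}$ is zero, so by symmetry $\int_0^d\bz_0'\,dx_3=0$. Hence $\bph\in V_h^0$.

Put $Z:=d^{-1}\int_0^d|\nabla\bz_0|\,dx_3$. We have $|\bz_0|\le dZ$, $|\nabla\psi|\lesssim d^{-3/2}$ and $|\nabla^2\psi|\lesssim d^{-2}$. Therefore
$$|\bph|\lesssim Z,\qquad|\nabla\bph-\psi\nabla\bz_0|\lesssim d^{-1/2}Z .$$
We test the equation with $\bph$ and use \eqref{mono}, \eqref{korn}, and Jensen's inequality in $x_3$ for the terms containing $Z$. This gives
$$I_1\lesssim I_0+I_{1/2}+\|\bff\|_2\|\nabla\bz_0\|_2+\Big(\int\delta^{-1}|F|^2\Big)^{1/2}I_1^{1/2}.$$
Since $I_{1/2}\le(I_0I_1)^{1/2}$, the lemma follows.
\end{proof}

\subsection{The frozen problem}

For fixed $h$, we look for $\bz(t)\in V_h$ such that
\begin{equation}\label{frozen}
\la\partial_t\bz,\bph\ra+\int_D\big(S(e(\bz))-\bz\otimes\bz\big):\nabla\bph=-m_0g[\bph]\quad\text{for all }\bph\in V_h .
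\end{equation}
The domain does not move, but the constant $y(t):=[\bz(t)]$ is free.

\begin{lemma}\label{lemz}
Let $\bz(0)\in V_h$ satisfy $\|\bz(0)\|_2\lesssim1$ and $\|\nabla\bz(0)\|_p^p\le4\Lambda$. If $\ell$ is small, independently of $h$, then \eqref{frozen} has a solution on $[0,\ell]$ with
\begin{equation}\label{estz}
\sup_t\|\bz\|_2\lesssim1,\qquad\sup_t\|\nabla\bz\|_p^p+\int_0^\ell\|\partial_t\bz\|_2^2\,dt\lesssim\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
We use Galerkin approximations in spaces containing $\bz(0)$. Testing with $\bz$ gives the first bound. Let $Y:=\|\partial_t\bz\|_2$ and $Y_1:=\|\nabla\partial_t\bz\|_2$. Let $J$ be the integral over $D$ of the convex potential of $S$ at $e(\bz)$, so that $J\sim\|\nabla\bz\|_2^2+\|\nabla\bz\|_p^p$. We work on an interval $[0,t]\subset[0,\ell]$ on which $J\le J(0)+\Lambda$.

For $\bw\in W_0^{1,2}(D)$ and any $\varepsilon>0$, interpolation gives
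\begin{equation}\label{conv}
\begin{split}
\int_D|\bw|^2|\nabla\bz|&\le C\|\nabla\bz\|_p\|\bw\|_2^{2-3/p}\|\nabla\bw\|_2^{3/p}\\
&\le\varepsilon\|\nabla\bw\|_2^2+C_\varepsilon\Lambda^{\frac2{2p-3}}\|\bw\|_2^2\le\varepsilon\|\nabla\bw\|_2^2+C_\varepsilon\ell^{-1}\|\bw\|_2^2 .
\end{split}
\end{equation}
Differentiate \eqref{frozen} in time and test with $s\,\partial_t\bz(s)$. By \eqref{mono} and \eqref{conv} we get $\int_0^tsY_1^2\,ds\lesssim\int_0^tY^2\,ds$. Testing \eqref{frozen} itself with $\partial_t\bz$ gives
$$J'+cY^2\le C\|\bz\|_6\|\nabla\bz\|_2\|\partial_t\bz\|_3+C\le C\Lambda^{2/p}Y^{1/2}Y_1^{1/2}+C .$$
By H\"older's inequality and the preceding bound, $\int_0^tY^{1/2}Y_1^{1/2}\lesssim\ell^{1/4}(\int_0^tY^2)^{1/2}$. Hence
$$J(t)+\frac c2\int_0^tY^2\le J(0)+C\Lambda^{4/p}\ell^{1/2}+C\ell .$$
Since $a>8/p-2$, the right-hand side is at most $J(0)+\Lambda/2$ for small $\ell$. By continuity, the bounds hold on all of $[0,\ell]$. They give compactness in $C([0,\ell];L^2)$ and allow the limit to be used as a test function in its own equation. Minty's monotonicity argument then identifies the limit of the stress.
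\end{proof}

\subsection{Estimates of the free constant}

\begin{prop}\label{propy}
Let $\bz$ be as in Lemma \ref{lemz}, and assume in addition that $|y(0)|\le4h\Lambda$. There is $c_0>0$, independent of $h$ and $\ell$, such that for $0\le t\le\ell$,
\begin{equation}\label{esty}
h^\sigma|y(t)|+2c_0\int_0^t\frac{|y|}h\le h^\sigma|y(0)|+Ch^{\sigma/p'}\xi+C\ell .
\end{equation}
Moreover,
\begin{equation}\label{zneck}
\int_0^\ell\!\!\int\frac h\delta\big(1+|\nabla\bz|^p\big)\lesssim h^{1-\sigma}\ell\Lambda^p .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the part with the ball at rest.} Define $\bz_0(t)$ by \eqref{decomp}. Testing with $\bz_0$ gives $\|\nabla\bz_0\|_p^p\lesssim\Lambda$. By \eqref{frozen}, Lemma \ref{lemneck} applies for a.e. $t$, with $\bff=-\partial_t\bz$ and $F=\bz\otimes\bz$. In view of \eqref{L4},
$$W(t):=\int\delta^{-1}(1+|\nabla\bz_0|^p)\lesssim\Lambda+Y\Lambda^{1/p}+\Lambda^{4/p}.$$
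By \eqref{estz}, $\int_0^\ell Y\lesssim\ell\Lambda^{(1+a)/2}$. So \eqref{expo} yields
\begin{equation}\label{estW}
\int_0^\ell W\lesssim\ell\Lambda^{p'} .
\end{equation}

\emph{Step 2: the balance of forces.} Take $\bph=\bv^\eta$ in \eqref{frozen}. By \eqref{orth},
$$M(h)y'+\Gamma=Q,\qquad\Gamma:=\int\big(S(e(\bz))-S(e(\bz_0))\big):e(\bv^\eta),$$
where
$$Q:=-m_0g-\la\partial_t\bz,\bv^\eta-\bv^*\ra-\int(\bz\cdot\nabla\bz)\cdot\bv^\eta-\int S(e(\bz_0)):e(\bv^\eta).$$
Since $\bz-\bz_0-y\bv^\eta\in V_h^0$, we obtain from \eqref{decomp}, \eqref{mono} and \eqref{kin} that
\begin{equation}\label{drag}
y\Gamma=\int\big(S(e(\bz))-S(e(\bz_0))\big):e(\bz-\bz_0)\gtrsim h^{-\beta}|y|^p .
\end{equation}
Consequently,
\begin{equation}\label{ode}
|y|'+ch^{-\beta}|y|^{p-1}\le C|Q|\quad\text{a.e. in }(0,\ell).
\end{equation}

We now estimate $Q$. The convective term is $O(\|\nabla\bz\|_2^2)$, by \eqref{veta} and \eqref{hardy}. By H\"older's inequality, \eqref{intdelta} and \eqref{layer}, the last term is at most a constant times
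$$W^{1/p'}\Big(\int\delta^{-1-p/2}\Big)^{1/p}+\Lambda^{1/p'}\vartheta\Lambda^{1/p}\lesssim\vartheta(W^{1/p'}+\Lambda).$$
Thus $|Q|\lesssim\vartheta(\Lambda+\eta^{1/2}Y+W^{1/p'})$. The mean of $\eta Y^2$ over $(0,\ell)$ is $O(\eta\Lambda/\ell)=O(\Lambda^2)$, because $\eta\le\xi$. Together with \eqref{estW} and $p'<2$, this gives
\begin{equation}\label{estQ}
\int_0^\ell|Q|^{p'}\lesssim\vartheta^{p'}\ell\Lambda^{p'},\qquad\int_0^\ell|Q|\lesssim\vartheta\xi .
\end{equation}
Multiply \eqref{ode} by $h^\sigma$ and integrate. Since $h^{\sigma-\beta}|y|^{p-1}=(|y|/h)^{p-1}\ge|y|/h-1$ and $h^\sigma\vartheta=h^{\sigma/p'}$, we arrive at \eqref{esty}.

\emph{Step 3: proof of \eqref{zneck}.} Multiply \eqref{ode} by $\bar y:=(|y|-|y(0)|)_+$. Young's inequality and \eqref{estQ} give
$$h^{-\beta}\int_0^\ell\bar y^{\,p}\lesssim h^{\frac\beta{p-1}}\int_0^\ell|Q|^{p'}\lesssim h\ell\Lambda^{p'} .$$
As $|y(0)|\le4h\Lambda$ and $p-\beta=1-\sigma$, it follows that
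\begin{equation}\label{yLp}
h^{-\beta}\int_0^\ell|y|^p\lesssim h^{1-\sigma}\ell\Lambda^p .
\end{equation}

Write $A=e(\bz_0)$, $B=e(\bz-\bz_0)$ and $E=y\,e(\bar\bv_h)$. By \eqref{decomp}, the last factor in the integral in \eqref{drag} may be replaced by $E$. Hence \eqref{mono} gives
$$\int(1+|A|+|B|)^{p-2}|B|^2\lesssim\int(1+|A|+|B|)^{p-2}|B||E| .$$
The part of the right-hand side where $|E|$ is a small fraction of $|B|$ can be absorbed. On the remaining part, Young's inequality, \eqref{vbar} and \eqref{intdelta} lead to
\begin{align*}
\int|B|^p&\lesssim\int(1+|A|+|E|)^{p-2}|E|^2\\
&\lesssim\int\frac h\delta(1+|A|)^p+\int\Big(\frac\delta h\Big)^\sigma|E|^p\lesssim hW+h^{-\beta}|y|^p .
\end{align*}
Therefore $\int(h/\delta)(1+|\nabla\bz|^p)\lesssim hW+h^{-\beta}|y|^p$. Now \eqref{zneck} follows from \eqref{estW} and \eqref{yLp}.
\end{proof}

\section{Shear-Thickening Case: Proof of Theorem \ref{thm1}}\label{secthick}

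The lid is treated in the same way as the bottom, after reflecting $x_3$ and changing the sign of $g$. We therefore suppose that $(\bu,h)$ is a Leray--Hopf solution with $h(t)\to0$ as $t\to T<\infty$, and seek a contradiction. Let $T_0<T$ be close to $T$. For $p>2$ and $T_0\le t<T$, define
$$N(t):=1+\|\nabla\bu(t)\|_p^p+\frac{|h'(t)|}{h(t)},\qquad\Psi(t):=h(t)^\sigma|h'(t)|+c_0\int_{T_0}^t\frac{|h'|}h .$$
The function $\Psi$ is continuous.

\subsection{Intervals with moderate dissipation}\label{subreg}

\begin{lemma}\label{lemreg}
Let $\ell$ be small and $T_0\le t_0<t_1<T$, with $t_1-t_0\le\ell$. Assume that \eqref{energy} holds for $s=t_0$, and that
$$N(t_0)\le4\Lambda,\qquad\int_{t_0}^{t_1}N\le\xi .$$
Then, with $h_0:=h(t_0)$,
$$\Psi(t_1)-\Psi(t_0)\le C\big(h_0^{\sigma/p'}+\xi^{1/p}+\Lambda^{-1}\big)\xi .$$
\end{lemma}

\begin{proof}
Shift time so that $t_0=0$. On $[0,t_1]$ we have $|h-h_0|\le2\xi h_0$, so \eqref{piola} applies with $\omega\le2\xi h_0/\delta$. Moreover,
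\begin{equation}\label{varh}
\int_0^{t_1}|h'|\lesssim\min\{\ell,\xi h_0\}.
\end{equation}
Let $\bz$ solve the frozen problem for the gap $h_0$, with $\bz(0)=\bu(0)$. Set
$$\tilde\bz:=\Phi_{h(t)}\bz,\qquad\bw:=\bu-\tilde\bz,\qquad\bph:=\Phi_{h(t)}^{-1}\bw ,$$
$$\mathcal W:=\sup_{[0,t_1]}\|\bw\|_2^2+\int_0^{t_1}\big(\|\nabla\bw\|_2^2+\|\nabla\bw\|_p^p\big).$$
We claim that
\begin{equation}\label{claim}
\mathcal W\lesssim\min\big\{\xi^2,\ \xi h_0^{1-\sigma}\ell\Lambda^p\big\}.
\end{equation}

Consider the residual
$$\mathcal R:=\la\partial_t\tilde\bz,\bw\ra+\int_D\big(S(e(\tilde\bz))-\tilde\bz\otimes\tilde\bz\big):\nabla\bw+m_0g[\bw].$$
We change variables by $X$ and subtract \eqref{frozen} tested with $\bph$. By \eqref{piola} and \eqref{mono},
\begin{equation}\label{resid}
|\mathcal R|\lesssim\int_{\Omega_{h_0}}\Big(\omega(1+|\bz|_\delta)^{p-1}|\bph|_\delta+\omega|\partial_t\bz||\bph|+|h'||\bz|_\delta|\bph|+\omega|\bz|^2|\bph|_\delta\Big).
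\end{equation}

The field $\tilde\bz$ belongs to $L^\infty W^{1,p}\cap H^1L^2$. It is admissible in \eqref{weak}, as one sees by approximating $\bz$ by Lipschitz fields in the fixed domain and using $\bu\in L^{8/3}L^4$. Combining \eqref{energy}, \eqref{weak} and the definition of $\mathcal R$, we obtain
\begin{align*}
\frac12\la\bw,\bw\ra(t)&+\int_0^t\!\!\int_D\big(S(e(\bu))-S(e(\tilde\bz))\big):e(\bw)\\
&\le-\int_0^t\!\!\int_D(\bw\cdot\nabla\tilde\bz)\cdot\bw-\int_0^t\mathcal R .
\end{align*}
By \eqref{mono}, \eqref{conv} for $\tilde\bz$, and Gronwall's inequality, $\mathcal W\lesssim\int_0^{t_1}|\mathcal R|$.

We estimate the four terms of \eqref{resid} by H\"older's inequality, using \eqref{hardy} and its consequence $\int\delta^{-1}|\bph|^2\lesssim\|\bph\|_2\|\nabla\bph\|_2$. This gives
$$\mathcal W\lesssim R_1^{1/p'}\mathcal W^{1/p}+(R_2+R_3+R_4)^{1/2}\mathcal W^{1/2},$$
where
\begin{align*}
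R_1&:=\iint\omega^{p'}(1+|\bz|_\delta)^p\lesssim\xi^{p'}\min\{\xi,\ h_0^{1-\sigma}\ell\Lambda^p\},\\
R_2&:=\xi^2\min\{\ell,\ h_0\ell^{1/2}\}\int_0^\ell\|\partial_t\bz\|_2^2\lesssim\xi^2\min\{\xi,\ h_0\ell\Lambda^2\},\\
R_3&:=\Lambda^{2/p}\Big(\int_0^{t_1}|h'|\Big)^2\lesssim\Lambda\ell\min\{\ell,\ \xi h_0\},\\
R_4&:=\iint\omega^2|\bz|^4\lesssim\xi^2\ell\min\{\Lambda^{3/p},\ h_0\Lambda^{4/p}\}.
\end{align*}
For $R_1$ we used \eqref{estz} and \eqref{zneck}. For $R_2$ we used \eqref{estz} and $\ell^{-1/2}\le\Lambda$, and for $R_3$ we used \eqref{varh}. For $R_4$ we used $\|\bz\|_4^4\lesssim\|\bz\|_2\|\nabla\bz\|_2^3$ and \eqref{L4}. Since $\ell\Lambda^{3/p}\le1$ by \eqref{expo}, each $R_i$ is bounded by the right-hand side of \eqref{claim}. This proves the claim.

Now $[\bw]=h'-y$. The first bound in \eqref{claim} gives $|h'(t_1)-y(t_1)|\lesssim\xi$. The second, with \eqref{kin} and $\beta+1-\sigma=p$, gives
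$$\int_0^{t_1}\frac{|h'-y|}{h_0}\lesssim h_0^{-1}\ell^{1/p'}(h_0^\beta\mathcal W)^{1/p}\lesssim\xi^{1+1/p}.$$
We insert these two estimates into \eqref{esty}. Since $h\ge h_0/2$, $|h(t_1)^\sigma-h_0^\sigma|\lesssim h_0^\sigma\xi$, and $h'$ is bounded, the lemma follows.
\end{proof}

\subsection{Short intervals with large dissipation}

The next estimate needs no regularity, and allows us to pass through possible singular times.

\begin{lemma}\label{lemsing}
Let $t_0\in[T_0,T)$ and $h_0:=h(t_0)$. For all sufficiently small $\ell$, depending on $t_0$,
$$\Psi(t_0+\ell)-\Psi(t_0)\le Ch_0^{\sigma/p'}\Big(\ell^\gamma+\int_{t_0}^{t_0+\ell}N\Big),$$
where $C$ does not depend on $t_0$.
\end{lemma}

\begin{proof}
Let $I$ be a short interval starting at $t_0$, and $n:=\int_IN$. In this proof $\ell$ denotes the length of an arbitrary subinterval $I'\subset I$, and $\Lambda,\xi,\eta$ are given by \eqref{scales}. The objects $\bv^*$, $\bv^\eta$, $\vartheta$ and $\Phi_h$ refer to $h_0$. We write $C_*$ for constants which may depend on $h_0$.

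Let $\bph:=\Phi_{h(t)}\bv^\eta$ and $P:=\la\bu,\bph\ra$. Let $t'$ be the left endpoint of $I'$. We may assume $h(t')=h_0$: otherwise we use $h(t')$ in place of $h_0$ in these definitions, which does not affect the estimates because $h\sim h_0$ on $I$. Then $|h-h_0|\lesssim\ell$ on $I'$, so
$$P=\la\Phi_h^{-1}\bu,\bv^\eta\ra+O(C_*\ell).$$
By \eqref{veta} and \eqref{intdelta}, $\|\bv^\eta-\bv^*\|_q\lesssim\eta^{1/q}$ for $q=1$ and $q=p'$. Hence \eqref{orth} and the Poincar\'e inequality across $\Sigma_\eta$ give
$$|P-M(h_0)h'|\lesssim\eta+\eta^{1+1/p'}N^{1/p}+C_*\ell\lesssim\xi+\xi(N/\Lambda)^{1/p}.$$
On the other hand, we write the convective term in \eqref{weak} as $-\int(\bu\cdot\nabla\bu)\cdot\bph$, and use \eqref{hardy}, \eqref{veta}, \eqref{piola} and \eqref{layer}. This gives
$$|P'|\lesssim C_*\eta^{-1/2}+N^{2/p}+N^{1/p'}(C_*+\vartheta\Lambda^{1/p})\lesssim\Lambda+N^{2/p}+\vartheta\Lambda^{1/p}N^{1/p'} .$$
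In both estimates the terms with $C_*$ are absorbed because $I$ is short. By H\"older's inequality and $\ell\le\xi$, the mean oscillation of $h'$ on $I'$ is therefore at most
$$C\vartheta\sum_{\theta}\ell^{\gamma\theta}n^{1-\theta},\qquad\theta\in\{1,\ 1/p,\ 1/p',\ 1-2/p\}.$$

All four exponents $\theta$ are positive. So these bounds can be summed over dyadic subintervals shrinking to either endpoint of $I$. Since $h'$ is continuous, its values at the two endpoints differ by at most $C\vartheta(|I|^\gamma+n)$. The variations of $h^\sigma$ and of $\int|h'|/h$ over $I$ are at most $C_*|I|$, which is less than $h_0^{\sigma/p'}|I|^\gamma$ for short $I$. As $h_0^\sigma\vartheta=h_0^{\sigma/p'}$, the lemma is proved.
\end{proof}

\subsection{Proof of Theorem \ref{thm1} for $p>2$}\label{subpf}

Fix $T'\in(T_0,T)$. For $t_0\in[T_0,T']$, let
$$\mathcal A(t_0):=\Big\{t\in(t_0,T']:\ \int_{t_0}^tN\ge(t-t_0)^\gamma\Big\}.$$
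We claim that the following holds if $T_0$ is close enough to $T$, independently of $T'$. Whenever $\mathcal A(t_0)$ is not empty, there is $t_1\in\mathcal A(t_0)$ with
\begin{equation}\label{step}
\Psi(t_1)-\Psi(t_0)\le\frac{c_0}2\int_{t_0}^{t_1}N .
\end{equation}

If $\inf\mathcal A(t_0)=t_0$, this follows from Lemma \ref{lemsing}, because $h$ is small on $[T_0,T)$. Otherwise, let $t_1=t_0+\ell$ be the least element of $\mathcal A(t_0)$. Then $\int_{t_0}^{t_0+s}N\le s^\gamma$ for $0<s\le\ell$, with equality at $s=\ell$. For $j\ge0$ put $\ell_j:=2^{1-j}\ell$. We can choose
$$s_j\in(t_0+\ell_j/4,\ t_0+\ell_j/2)\quad\text{with}\quad N(s_j)\le4\ell_j^{\gamma-1},$$
such that \eqref{energy} holds for $s=s_j$. Set $s_{-1}:=t_1$. Lemma \ref{lemreg} applies on $[s_j,s_{j-1}]$ with the length $\ell_j$, and gives
$$\Psi(s_{j-1})-\Psi(s_j)\le\varepsilon\ell_j^\gamma,$$
where $\varepsilon\to0$ as $T_0\to T$. Summing over $j$ and using the continuity of $\Psi$, we get $\Psi(t_1)-\Psi(t_0)\le C\varepsilon\ell^\gamma$. This proves \eqref{step}.

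Now let $t_0$ be the largest time in $[T_0,T']$ at which
$$\Psi(t_0)\le\Psi(T_0)+\frac{c_0}2\int_{T_0}^{t_0}N .$$
By \eqref{step}, $\mathcal A(t_0)$ is empty, so $\int_{t_0}^{T'}N\le(T-T_0)^\gamma\le1$. From the definitions of $\Psi$ and $N$,
$$\int_{T_0}^{T'}\frac{|h'|}h\le1+\frac2{c_0}\Psi(T_0)+\int_{T_0}^T\big(1+\|\nabla\bu\|_p^p\big).$$
The right-hand side is finite by \eqref{energy} and does not depend on $T'$. Hence $\ln h$ is bounded on $[T_0,T)$, a contradiction. \qed

\subsection{The case $p=2$}

For completeness we give the argument of \cite{Hil,HT} in the present geometry. Let $P:=\la\bu,\bar\bv_{h(t)}\ra$, with $\bar\bv_h$ from Lemma \ref{lemkel}(i). This function is bounded. Since $\bu-h'\bar\bv_h\in V_h^0$, integration by parts gives
$$2\int e(\bu):e(\bar\bv_h)=\int\nabla\bu:\nabla\bar\bv_h=h'n(h)-\int\bff_h\cdot\bu,$$
where $n(h):=\int(|\nabla\bar\bv_h|^2+\bff_h\cdot\bar\bv_h)$. By \eqref{kin}, \eqref{vbar}, \eqref{fbar} and \eqref{intdelta}, we have $n(h)\ge c/h-C(1+|\ln h|)$. From \eqref{weak} and \eqref{hardy},
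$$|P'+\mu h'n(h)|\lesssim1+\|\nabla\bu\|_2^2 .$$
Thus $\int_{h(t)}^{h(T_0)}n(s)\,ds$ stays bounded as $t\to T$, which is impossible if $h(t)\to0$. This completes the proof of Theorem \ref{thm1}. \qed

\section{Shear-Thinning Case: Proof of Theorem \ref{thm2} and Theorem \ref{thm3}}\label{secthin}

In this section $7/5<p<2$, so that $0<\beta<p-1<1$. Let $\mathcal D:=\|\nabla\bu\|_p^p$ and $P:=\la\bu,\bar\bv_{h(t)}\ra$, where $\bar\bv_h$ is either of the families in Lemma \ref{lemkel}. By \eqref{vbar} and \eqref{intdelta}, $\|\nabla\bar\bv_h\|_p\lesssim h^{-\beta/p}$ and $\|\partial_h\bar\bv_h\|_2\lesssim h^{-1/2}$. Hence \eqref{weak} gives
\begin{equation}\label{Pprime}
|P'+m_0g|\lesssim h^{-\beta/p}\mathcal D^{1/p'}+h^{-1/2}\|\bu\|_2^2+\int\delta^{-3/2}|\bu|^2 .
\end{equation}

\subsection{Proof of Theorem \ref{thm2}}

By \eqref{energy}, $\|\bu(t)\|_2$ and $\int_0^t\mathcal D$ are bounded in terms of $K$ for $t<\min\{1,T\}$. In Lemma \ref{lemkel}(ii), choose $\varepsilon$ depending on $K$ and $U$ so small that, by \eqref{orth},
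$$|P-M(h)h'|\le mU/4 .$$
Then $P(0)\le-3mU/4$. Let $[0,\tau)\subset[0,T)$ be the largest interval on which $h\le2h_*$ and $P<-mU/2$. On it we have $h'\le-cU$, with $c:=m/(4\sup M)$. Hence $h\le h_*$ there, and $\tau\le h_*/(cU)<1$ if $h_*$ is small. Moreover, with constants depending on $K$ and $U$,
$$\int_0^\tau h^{-\beta}\,dt\lesssim h_*^{1-\beta},\qquad\int_0^\tau h^{-1/2}\,dt\lesssim h_*^{1/2}.$$

We split the last integral in \eqref{Pprime} at $\delta=h_*^{1/3}$. Since $p>9/5$, \eqref{L2} gives
$$\int\delta^{-3/2}|\bu|^2\lesssim h_*^{-1/2}+h_*^{(5p-9)/6}\,\mathcal D .$$
Therefore
$$\int_0^\tau|P'|\lesssim h_*^{(1-\beta)/p}+h_*^{1/2}+h_*^{(5p-9)/6}.$$
For small $h_*$, the left-hand side is thus less than $mU/8$. Then $P\le-5mU/8$ on $[0,\tau)$, and so $\tau=T$. The solution is maximal and $h$ is decreasing, so it collides with the bottom at $T\le h(0)/(cU)$. \qed

\subsection{Proof of Theorem \ref{thm3}}

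By \eqref{energy}, $h\le h_1:=\mathcal E(0)/(m_0g)<L-2$. It therefore suffices to exclude $T=\infty$. We use the family of Lemma \ref{lemkel}(i). Since $7/5<p<2$, we can fix $b$ with
$$\max\Big\{\frac p2,\ 1-\frac\beta p,\ \frac\beta{p-1},\ \frac{9-5p}2\Big\}\le b<1 .$$
In particular $b>1/2$. As $\|\bu\|_2$ is bounded and $\|\bu\|_2\lesssim\mathcal D^{1/p}$, we have
$$\|\bu\|_2^{2}\lesssim\|\bu\|_2^{2b}\lesssim\mathcal D,\qquad|P|\lesssim\|\bu\|_2\lesssim\mathcal D^{1/p'} .$$
By \eqref{kin}, \eqref{L2} and the choice of $b$,
$$h^{b-1}|h'||P|+h^{b-1/2}\|\bu\|_2^2+h^b\int\delta^{-3/2}|\bu|^2\lesssim\mathcal D,\qquad h^{b-\beta/p}\mathcal D^{1/p'}\lesssim h^{b/p}\mathcal D^{1/p'} .$$
So \eqref{Pprime} and Young's inequality give
$$(h^bP)'\le-\tfrac12m_0g\,h^b+C\mathcal D .$$

Let $\mathcal L:=\mathcal E+\theta h^bP$. For small $\theta>0$ we have $\mathcal L\sim\mathcal E\sim\|\bu\|_2^2+h$, and hence $\mathcal L^b\lesssim\mathcal D+h^b$. Since $\kappa=0$, the dissipation in \eqref{energy} is comparable to $\mathcal D$. Decreasing $\theta$ if necessary, we obtain
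$$\mathcal L(t)+c\int_s^t\mathcal L^b\le\mathcal L(s)\quad\text{for $s=0$ and a.e. $s$, and all }t>s .$$
If $T=\infty$, then $f(s):=\int_s^\infty\mathcal L^b$ is finite and positive, and $f'\le-(cf)^b$ a.e. Because $b<1$, $f$ must vanish in finite time. This contradiction proves the theorem. \qed

\section{Existence: Proof of Proposition \ref{propex}}\label{secex}

We use the following consequence of the solenoidal Lipschitz truncation, established in the existence proof of \cite{BDS}. Let $\bu_n$ be divergence free fields on a space-time cylinder, bounded in $L^\infty L^2\cap L^pW^{1,p}$ and convergent in $L^2$. Suppose that
$$\partial_t\bu_n-\nabla\cdot S(e(\bu_n))=\nabla\cdot F_n$$
against compactly supported divergence free test fields, where $F_n$ converges in $L^s$ for some $s>1$. Then a subsequence of $e(\bu_n)$ converges almost everywhere.

Solutions can be concatenated. It is therefore enough to construct one on an interval whose length depends only on the energy and on the distance from $h_0:=h(0)$ to $\{0,L-2\}$.

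Let $q:=\max\{p,3\}$, and first replace $S$ by $S(A)+n^{-1}|A|^{q-2}A$. Take Lipschitz fields $\bph_j$ with dense span in $H_{h_0}\cap W_0^{1,q}$. We look for $\bu=\sum_{j\le J}c_j(t)\Phi_h\bph_j$, with $h'=[\bu]$, satisfying \eqref{weak} for the test fields $\Phi_h\bph_j$, $j\le J$. This is a system of ordinary differential equations, and its solution satisfies \eqref{energy} with equality. Thus $h'$ is bounded, and $|h-h_0|\le ch_0$ on an interval of the required length. For each $j$, the functions $\la\bu,\Phi_h\bph_j\ra$ are equicontinuous. The embedding $W^{1,p}\subset L^2$ is compact. So along a subsequence $J\to\infty$, $h$ converges uniformly, and $\bu$ converges strongly in $L^2L^2$ and weakly in $L^2$ at every time.

For ${\bf U}=\Phi_h^{-1}\bu$, the limit equation says that $(\mathcal M(t){\bf U})'$ belongs to the dual of $L^q(H_{h_0}\cap W_0^{1,q})$, because $q\ge3$. Here $\mathcal M(t)$ is the symmetric positive operator, Lipschitz in $t$, associated with $\la\Phi_h\cdot,\Phi_h\cdot\ra$. The limit therefore satisfies the energy equality, and Minty's argument identifies its stress. Denote this solution by $(\bu_n,h_n)$.

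The same compactness holds as $n\to\infty$. By averaging over $O(2)$, the equation holds in the fluid for all divergence free test fields, symmetric or not. The sequence $\bu_n$ is bounded in $L^{5p/3}$ of space-time, and $5p/3>2$. Hence
$$F_n:=n^{-1}|e(\bu_n)|^{q-2}e(\bu_n)-\bu_n\otimes\bu_n$$
converges in some $L^s$ with $s>1$. We apply the quoted result in cylinders compactly contained in the limiting fluid region, and recall that $e(\bu_n)=0$ in the ball. It follows that $e(\bu_n)\to e(\bu)$ a.e. along a subsequence, and we obtain \eqref{weak}. Finally, \eqref{energy} follows from Fatou's lemma and the strong convergence of $\bu_n(s)$ in $L^2$ for $s=0$ and a.e. $s$. \qed

\end{document}
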